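# The converse proves obedience: a short proof of the Le Treust–Tomala strategic coordination theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Treust and Tomala determined the Stackelberg equilibrium utility of a sender who addresses a self-interested receiver over a noisy channel. The hard step is to show that the receiver cannot profit by ignoring the prescribed decoder. Existing proofs do this by estimating her posterior beliefs. We show that no such estimate is needed. It suffices to apply Shannon's converse inequality, which the upper bound requires anyway, to the pair (prescribed output, deviating output). We give a complete proof that assumes no coding theorem. The same argument determines all equilibrium utilities and reproves the authors' later theorem on adversarial tie-breaking for equal block lengths.

## 1. The theorem

All alphabets are finite. A source $U^n=(U_1,\dots,U_n)$ is i.i.d. with law $P$. A memoryless channel $\mathcal T(y|x)$ has capacity $C=\max_{P_X}I(X;Y)$. The sender (player 1) announces a strategy $\sigma:\mathcal U^n\to\Delta(\mathcal X^n)$. The receiver (player 2) then chooses a strategy $\tau:\mathcal Y^n\to\Delta(\mathcal V^n)$. This produces a Markov chain $U^n\to X^n\to Y^n\to V^n$.

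Throughout, $S$ is a uniform stage in $\{1,\dots,n\}$, independent of everything else. The *outcome* of $(\sigma,\tau)$ is the law of $(U_S,V_S)$. Given utilities $\phi_1,\phi_2:\mathcal U\times\mathcal V\to\mathbb R$, write $\phi_i(\pi)=\mathbb E_\pi\,\phi_i(U,V)$. Player $i$ receives
$$
\Phi_i^n(\sigma,\tau)=\mathbb E\Big[\frac1n\sum_{t=1}^n\phi_i(U_t,V_t)\Big],
$$
which is $\phi_i$ of the outcome. This is linear in $\tau$, so the receiver's best replies to $\sigma$ form a nonempty compact set.

**Equilibrium** [1, Definition II.3]. An equilibrium consists of sender strategies $\sigma_n$ and response maps $\sigma\mapsto B_n(\sigma)$ for the receiver. The payoffs $\Phi_i^n(\sigma_n,B_n(\sigma_n))$ must converge, and for some $\varepsilon_n\to0$,
$$
\Phi_1^n(\sigma_n,B_n(\sigma_n))\ge\Phi_1^n(\sigma,B_n(\sigma))-\varepsilon_n\quad\text{for all }\sigma, \tag{E1}
$$
$$
\Phi_2^n(\sigma,B_n(\sigma))\ge\Phi_2^n(\sigma,\tau)-\varepsilon_n\quad\text{for all }\sigma,\tau. \tag{E2}
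$$
The two limiting payoffs form an *equilibrium pair*.

**Target distributions** [1, Definitions II.5–II.7]. Let $\mathcal W$ be any finite set. A law $q$ on $\mathcal U\times\mathcal W$ is *feasible* if its first marginal is $P$ and $I_q(U;W)\le C$. For a probability kernel $\kappa$ from $\mathcal W$ to $\mathcal V$, put
$$
(q\kappa)(u,v)=\sum_w q(u,w)\,\kappa(v|w).
$$
Call $\kappa$ a *best reply to $q$* if it maximizes $\phi_2(q\kappa)$. Define
$$
\mathbb Q=\{q\kappa:\ q\text{ is feasible and }\kappa\text{ is a best reply to }q\}.
$$

**Theorem 1** (Le Treust and Tomala [1, Theorem II.8]). *The maximum $\overline\Phi=\max_{\pi\in\mathbb Q}\phi_1(\pi)$ exists, and:*

*(a) Every equilibrium pair equals $(\phi_1(\pi),\phi_2(\pi))$ for some $\pi\in\mathbb Q$. In particular, the sender gets at most $\overline\Phi$.*

*(b) For every maximizer $\pi^\star$, the pair $(\overline\Phi,\phi_2(\pi^\star))$ is an equilibrium pair.*

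There is no assumption of full support, positive capacity, slack in the information constraint, or uniqueness of best replies.

In [1], $\overline\Phi$ is called "the" equilibrium utility. The proof there consists of an upper bound for all equilibria and the construction of one that attains it, as in (a) and (b). The wording cannot mean that every equilibrium attains $\overline\Phi$. For example, let $\mathcal V=\{0,1\}$, $\phi_1(u,v)=v$ and $\phi_2\equiv0$. Then $\overline\Phi=1$, but a receiver who always plays $0$ gives an equilibrium with sender utility $0$. Section 5 determines exactly when the sender's equilibrium utility is unique.

## 2. Previous proofs and what is new

The proof in [1] builds a code from the covering and packing lemmas, and treats $I(U;W)=C$ by a separate approximation. To rule out deviations by the receiver, it conditions on typicality and correct decoding. It then bounds the Kullback–Leibler divergence between her actual and intended posteriors. Pinsker's and Jensen's inequalities turn this into an $L^1$ bound, and two further lemmas turn that into a payoff bound [1, Appendices B-C and B-D].

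The later paper [2] treats exact best replies with ties broken against the sender. It also controls posteriors, after perturbing the target so that best replies are locally unique. The extension to side information [3] follows the same plan, and [4] quotes these results. Related divergence estimates are due to Le Treust and Bloch [5] and to Schieler and Cuff [6]. The latter show, under a positivity assumption, that minimal-rate codes approximate a memoryless backward channel. Posteriors can also be controlled with a likelihood encoder and the soft covering lemma [7], at the cost of a special encoder and that additional lemma.

The intuition that a minimal-rate code carries no spare information is already present in [1, 2, 6]. **The new step is to obtain the receiver's incentive constraint by applying the ordinary converse to two decoders at once** (Lemma 3). This replaces the whole analysis of beliefs by one use of the chain rule. It works for any code with the right rate and outcome.

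| Task | Proof in [1] | Proof here |
|---|---|---|
| Upper bound | Auxiliary variable $(Y^n,U^{S-1},S)$ and a decoding argument | Lemma 1 and relabelling of actions |
| Receiver's incentives | Conditioning on no error, a divergence bound, Pinsker, Jensen, two payoff lemmas | Lemma 1 again |
| Existence of a code | Typical sets, with the covering and packing lemmas cited | One integral and Chebyshev's inequality |
| The case $I(U;W)=C$ | Separate approximation | Covered by the same construction |

The other ingredients are known. Lemmas 1 and 2 are forms of the two halves of Shannon's source–channel theorem [8], stated for joint distributions as in [9]. Neither involves utilities, and both are proved below. The code in Section 4 is adapted from Li and Anantharam [10]. To my knowledge, the proof through Lemma 3 and the description of all equilibrium pairs in Theorem 2(b) are new.

## 3. Proof of Theorem 1

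We first remove $W$ by the usual revelation argument (compare [11]):
$$
\pi\in\mathbb Q\iff \pi\text{ is feasible and }\phi_2(\pi\kappa)\le\phi_2(\pi)\text{ for every kernel }\kappa\text{ from }\mathcal V\text{ to }\mathcal V. \tag{1}
$$
For "$\Leftarrow$", take $q=\pi$ and the identity kernel. For "$\Rightarrow$", write $\pi=q\kappa_0$ with $q$ feasible and $\kappa_0$ a best reply. Then $\pi$ is feasible by data processing, and $\phi_2(\pi\kappa)=\phi_2(q(\kappa_0\kappa))\le\phi_2(q\kappa_0)$.

Mutual information is continuous on finite alphabets, so (1) shows that $\mathbb Q$ is compact. It is nonempty, since $W$ may be constant. Hence $\overline\Phi$ exists.

Say that $\sigma$ *stops at $k$* if $X_t$ is a fixed letter for all $t>k$. Every strategy stops at $n$.

**Lemma 1 (converse).** *If $\sigma$ stops at $k$ and $Z^n$ is generated from $Y^n$, possibly at random, then $I(U_S;Z_S)\le kC/n$.*

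*Proof.* We have
$$
nI(U_S;Z_S)\le nI(U_S;Z_S,S)=\sum_t I(U_t;Z_t)\le I(U^n;Z^n)\le I(X^n;Y^n)\le\sum_t I(X_t;Y_t)\le kC.
$$
The equality holds because $U_S$ is independent of $S$. The four inequalities after it use, in order, independence of the $U_t$, data processing, memorylessness of the channel, and constancy of $X_t$ for $t>k$. ∎

**Lemma 2 (coding).** *Let $q$ be feasible. There are strategies $\sigma_n$ stopping at $k_n\le n$, and possibly random decoders $g_n:\mathcal Y^n\to\mathcal W^n$, such that, with $W^n=g_n(Y^n)$,*
$$
\operatorname{law}(U_S,W_S)\to q\qquad\text{and}\qquad k_nC/n\to I_q(U;W).
$$

The proof is in Section 4. The next lemma says that against such a code, anything the receiver does amounts in the limit to relabelling the decoded letters.

**Lemma 3 (two decoders).** *Let $q$ and $\sigma_n$ be as in Lemma 2, and let $\tau_n$ be arbitrary receiver strategies. Every limit point of the outcomes of $(\sigma_n,\tau_n)$ has the form $q\kappa$.*

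*Proof.* Run $g_n$ and $\tau_n$ on the same $Y^n$, obtaining $W^n$ and $V^n$. Take a subsequence giving the limit point, and refine it so that $(U_S,W_S,V_S)$ converges in law to some $(U,W,V)$. Then $(U,W)$ has law $q$. Lemma 1 with $Z_t=(W_t,V_t)$ gives
$$
I(U;W)+I(U;V\mid W)=I(U;W,V)\le\lim_n\frac{k_nC}{n}=I(U;W).
$$
So $I(U;V\mid W)=0$. Hence $(U,V)$ has law $q\kappa$, where $\kappa$ is the conditional law of $V$ given $W$. ∎

Call $\tau_n$ *asymptotic best replies* to $\sigma_n$ if $\max_\tau\Phi_2^n(\sigma_n,\tau)-\Phi_2^n(\sigma_n,\tau_n)\to0$.

**Proof of Theorem 1(a).** By (E2) and compactness of the simplex, it suffices to prove the following claim.

> $(\ast)$ If $\tau_n$ are asymptotic best replies to any strategies $\sigma_n$, then every limit point $\pi$ of the outcomes $\pi_n$ lies in $\mathbb Q$.

Lemma 1 with $k=n$ and $Z^n=V^n$ shows that each $\pi_n$ is feasible, so $\pi$ is feasible. By applying a kernel $\kappa$ to each of her actions, the receiver can obtain the outcome $\pi_n\kappa$. Therefore $\phi_2(\pi_n\kappa)\le\phi_2(\pi_n)+o(1)$. Passing to the limit and using (1) gives $\pi\in\mathbb Q$. ∎

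**Proof of Theorem 1(b).** Apply Lemma 2 with $\mathcal W=\mathcal V$ and $q=\pi^\star$. Set $B_n(\sigma_n)=g_n$. For $\sigma\ne\sigma_n$, let $B_n(\sigma)$ be any exact best reply. The payoffs of $(\sigma_n,g_n)$ converge to $(\overline\Phi,\phi_2(\pi^\star))$.

Let $\tau_n$ be an exact best reply to $\sigma_n$. By Lemma 3 and (1),
$$
\limsup_n\Phi_2^n(\sigma_n,\tau_n)\le\max_\kappa\phi_2(\pi^\star\kappa)=\phi_2(\pi^\star)=\lim_n\Phi_2^n(\sigma_n,g_n).
$$
This proves (E2).

Choose $\sigma_n'$ attaining $\sup_\sigma\Phi_1^n(\sigma,B_n(\sigma))$ to within $1/n$. By (E2), claim $(\ast)$ applies to $(\sigma_n',B_n(\sigma_n'))$. Hence these suprema have upper limit at most $\overline\Phi=\lim_n\Phi_1^n(\sigma_n,g_n)$. This proves (E1). ∎

## 4. Proof of Lemma 2

We use a finite version of the joint source–channel code of Li and Anantharam [10]. Inequality (2) below is their Poisson matching lemma. Its finite form also appears in Angel and Spinka [12, Section 2.2].

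**A race.** Give each element $j$ of a finite set an independent exponential clock $E_j$ of mean $1$. The *winner* for a probability vector $a$ is the index maximizing $a_j/E_j$. Ties have probability zero and are broken in a fixed order.

Let $a,b$ be probability vectors with $a_j,b_j>0$, and put $c_l=\max(a_l/a_j,\,b_l/b_j)$. Up to a null event, $j$ wins for both vectors exactly when $E_l>c_lE_j$ for all $l\ne j$. Since $c_j=1$ and $\sum_l c_l\le 1/a_j+1/b_j$,
$$
\Pr[j\text{ wins for both}]=\int_0^\infty e^{-s}\prod_{l\ne j}e^{-c_ls}\,ds=\frac1{\sum_l c_l}\ge\frac{a_j}{1+a_j/b_j}. \tag{2}
$$

**The code.** Put $R=I_q(U;W)$. If $R=0$, take $k_n=0$ and let the decoder draw $W^n$ i.i.d. from the second marginal of $q$. Otherwise $0<R\le C$. For large $n$, set
$$
k=k_n=\lceil nR/C\rceil\le n,\qquad m=\lfloor n-n^{2/3}\rfloor .
$$
Then $k_nC/n\to R$, as required.

Let $p(x,y)=p(x)\mathcal T(y|x)$ achieve capacity. Below, $\mathbf u,\mathbf w$ are words of length $m$, and $\mathbf x,\mathbf y$ are words of length $k$. The symbols $P,\mathcal T,q,p$ also denote the corresponding products. Conditional laws given null events are chosen arbitrarily.

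Give a clock to each pair $j=(\mathbf w,\mathbf x)$, independently of the source and channel. The clock values define the following code.

- The sender reads the first $m$ source letters $\mathbf u$ and finds the winner for $a_j=q(\mathbf w|\mathbf u)\,p(\mathbf x)$. He sends its $\mathbf x$-part and stops.
- The decoder reads the first $k$ outputs $\mathbf y$ and finds the winner for $b_j=q(\mathbf w)\,p(\mathbf x|\mathbf y)$. It returns the $\mathbf w$-part, padded to length $n$ with a fixed letter.

**Analysis.** Let $\mu(\mathbf u,\mathbf w,\mathbf x,\mathbf y)$ be the joint law of the source word, decoded word, input and output, averaged over the clocks. We compare it with $\nu=q(\mathbf u,\mathbf w)\,p(\mathbf x,\mathbf y)$. At every point where $\nu>0$, inequality (2) gives
$$
\mu\ \ge\ P(\mathbf u)\,\mathcal T(\mathbf y|\mathbf x)\,\Pr[(\mathbf w,\mathbf x)\text{ wins for both}]\ \ge\ \frac{\nu}{1+\rho},
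\qquad
\rho=\frac{q(\mathbf w|\mathbf u)}{q(\mathbf w)}\cdot\frac{p(\mathbf x)}{p(\mathbf x|\mathbf y)} .
$$
Under $\nu$, the variable $\log\rho$ is a sum of $m+k$ independent terms, bounded uniformly in $n$. Its mean is $mR-kC\le-Rn^{2/3}$ and its variance is $O(n)$. By Chebyshev's inequality, $\rho\to0$ in probability. Hence
$$
\|\mu-\nu\|_{\rm TV}=\sum(\nu-\mu)^+\le\mathbb E_\nu\Big[\frac{\rho}{1+\rho}\Big]\to0 .
$$

Let $D\in[0,2]$ be the $L^1$ distance between $q$ and the empirical distribution of $(u_t,w_t)_{t\le m}$. The law of large numbers gives $\mathbb E_\nu D\to0$, so $\mathbb E_\mu D\to0$ as well.

For each $n$, fix clock values for which the conditional expectation of $D$ is at most $\mathbb E_\mu D$. The resulting code $(\sigma_n,g_n)$ is deterministic, so it uses no shared randomness. It satisfies
$$
\|\operatorname{law}(U_S,W_S)-q\|_1\le\mathbb E_\mu D+\frac{2(n-m)}n\to0 .\qquad∎
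$$

This completes the proof of Theorem 1.

## 5. Adversarial tie-breaking and the set of all equilibria

This section is not needed for Theorem 1. It shows that the same three lemmas settle the remaining questions about tie-breaking. Define
$$
f(q)=\min_{\kappa\text{ best reply to }q}\phi_1(q\kappa),\qquad
\underline\Phi=\sup_{q\text{ feasible}}f(q),\qquad
r_n=\sup_\sigma\ \min_{\tau\text{ best reply to }\sigma}\Phi_1^n(\sigma,\tau).
$$

**Theorem 2.**

*(a) For every $n$ we have $r_n\le\underline\Phi$, and $r_n\to\underline\Phi$.*

*(b) The equilibrium pairs are exactly the pairs $(\phi_1(\pi),\phi_2(\pi))$ with $\pi\in\mathbb Q$ and $\phi_1(\pi)\ge\underline\Phi$.*

Part (a) is [2, Theorem 3.1] in the case of one channel use per source letter.

*Proof.* Fix $n$ and $\sigma$, and let $q$ be the law of $(U_S,W)$ with $W=(S,Y^n)$. It is feasible by Lemma 1 with $Z_t=(t,Y^n)$. The outcome of $(\sigma,\tau)$ is $q\kappa$, where $\kappa(\cdot|t,y^n)$ is the $t$-th marginal of $\tau(\cdot|y^n)$. Every kernel arises in this way. So the inner minimum in $r_n$ equals $f(q)$, which proves $r_n\le\underline\Phi$.

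Now fix any feasible $q$, take $(\sigma_n,g_n)$ from Lemma 2, and let $\tau_n$ be any asymptotic best replies to $\sigma_n$. By Lemma 3, each limit point of the outcomes has the form $q\kappa$. The receiver could instead apply any kernel $\kappa'$ to the letters of $g_n(Y^n)$, with limiting outcome $q\kappa'$. Hence $\phi_2(q\kappa)\ge\phi_2(q\kappa')$, so $\kappa$ is a best reply to $q$. It follows that
$$
\liminf_n\Phi_1^n(\sigma_n,\tau_n)\ge f(q). \tag{3}
$$
Taking $\tau_n$ to be the exact best reply that is worst for the sender gives $\liminf_n r_n\ge f(q)$. Since $q$ was arbitrary, (a) follows.

For (b), consider an equilibrium with response maps $B_n$. The sender can deviate to the codes $\sigma_n$ just used, and by (E2), inequality (3) applies with $\tau_n=B_n(\sigma_n)$. By (E1), his equilibrium utility is at least $f(q)$ for every feasible $q$, hence at least $\underline\Phi$. Together with Theorem 1(a), this proves one inclusion.

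Conversely, let $\pi\in\mathbb Q$ satisfy $\phi_1(\pi)\ge\underline\Phi$. Repeat the construction of Theorem 1(b) with $\pi$ in place of $\pi^\star$, answering every other sender strategy with the best reply that is worst for him. The proof of (E2) used only membership in $\mathbb Q$, so it still applies. Every deviation gives the sender at most $r_n\le\underline\Phi\le\phi_1(\pi)$, so (E1) holds. ∎

By (1) and convexity of mutual information in the channel, $\mathbb Q$ is convex. Each $f(q)$ with $q$ feasible is a value of $\phi_1$ on $\mathbb Q$. The sender's equilibrium utilities therefore form exactly the interval $[\underline\Phi,\overline\Phi]$. In particular, every equilibrium gives him $\overline\Phi$ if and only if $\underline\Phi=\overline\Phi$.
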